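\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\foc}{\mathfrak{foc}}
\newcommand{\norm}{\trianglelefteq}

\begin{document}

\title{Fusion systems with sporadic components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aschbacher's program for simple $2$-fusion systems of component type is
confined to systems of odd type, which removes the main difficulty from many
standard form problems. We treat twenty of the sporadic groups, among them the
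Monster and all the Conway and Fischer groups, without this restriction.
Suppose the centralizer of an involution $x$ has one of these as a component,
with cyclic centralizer, and that all components of involution centralizers are
known. We prove that $x$ is central or lies outside the focal subgroup, so that
the ambient system is not simple. No assumption is made on the $2$-rank.
\end{abstract}

\maketitle

\section{Introduction}

A saturated $2$-fusion system is of \emph{component type} if the centralizer of
some involution has a component. Solomon has conjectured that the
Benson--Solomon systems are the only exotic simple $2$-fusion systems. To prove
this for systems of component type, one has to solve a \emph{standard form}
problem for each known quasisimple system $\K$: which simple systems have an
involution centralizer with $\K$ as a component and with little centralizing
$\K$? For finite groups such problems were solved a few at a time; see
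\cite{Seitz} for a survey. Those solutions do not apply to a fusion system that
may be exotic.

Aschbacher's program \cite{AschbacherFSCT} restricts attention to the systems
of \emph{odd type}. In these, either some component is subintrinsic, or there
is a \emph{$J$-component}, that is, a component in an involution centralizer of
full $2$-rank. The rank condition excludes the wreath product of $\K$ by a
group of order $2$, and with it every system that resembles this wreath product
near the involution. Lynd and Rainbolt \cite{LyndRainbolt} used it to treat
$J$-components of type $M_{23}$, $J_3$, $McL$, and $Ly$ with cyclic
centralizer. This leaves the question of whether a simple system can be hidden
among the excluded configurations.

We show that it cannot, for twenty of the sporadic groups. Call a quasisimple
system \emph{known} if it is a Benson--Solomon system or the $2$-fusion system
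of a finite quasisimple group.

\begin{theorem}\label{T:main}
Let $\F$ be a saturated fusion system over a finite $2$-group $S$, and assume
that the components of the centralizers of fully centralized involutions are
known. Let $x \in S$ be a fully centralized involution with $F^*(C_\F(x)) = Q
\times \K$, where $Q$ is a cyclic $2$-group and $\K$ is the $2$-fusion system
of a sporadic simple group other than $M_{11}$, $M_{12}$, $M_{22}$, $J_1$,
$HS$, and $Ru$. Then either
\begin{enumerate}
\item[(a)] $x \in Z(\F)$, and $\K$ is a component of $\F$; or
\item[(b)] $x \notin \foc(\F)$.
\end{enumerate}
In particular, $\F$ is not simple.
\end{theorem}

Here $\foc(\F)$ is the focal subgroup. Case (b) is needed once the rank
condition is dropped, because of the wreath products. It also occurs in
$\Aut(Suz)$ with component $J_2$, and in $Fi_{24}$ with component $Fi_{23}$.
Of the six omitted groups, $J_1$ does not have a simple $2$-fusion system, the
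system of $M_{11}$ is that of $L_3(3)$ and so is of Lie type in odd
characteristic, and $M_{12}$ is a true exception because $Co_3$ has an
involution centralizer $C_2 \times M_{12}$. Our arguments do not settle
$M_{22}$, $HS$, and $Ru$.

The assumption on components is the usual inductive hypothesis of the program,
although it was not needed in \cite{LyndRainbolt}. We use it for just one
involution centralizer. We also apply the classification of the finite simple
groups to the groups that realize local subsystems.

The closest work since \cite{LyndRainbolt} is that of Aschbacher
\cite{AschbacherSmall}, who shows that many sporadic components do not occur in
simple systems of odd type. He does not assume the centralizer to be cyclic,
but the component is required to be $J$-maximal, or else maximal and
subintrinsic. Theorem~\ref{T:main} overlaps with his result for systems of odd
type; what is new is that neither condition is required. For instance, none of
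$M_{24}$, $J_2$, $J_4$, $Co_1$, $Co_2$, $Suz$, and $Th$ can be subintrinsic, so
the earlier results apply to these only under the rank condition. Standard form
problems for dihedral and Benson--Solomon components are treated in
\cite{Lynd2015} and \cite{HenkeLynd}.

The traditional way to eliminate a configuration resembling a wreath product is
to build up the whole of $S$ and then to transfer. We transfer first. The
Thompson--Lyons lemma \cite{LyndTL} involves only the fully centralized
conjugates of $x$. If $x \notin Z(S)$, then in eighteen of the cases these are
all conjugate in $C_\F(z)$, where $Z(S) = \gen{z}$. This centralizer is the
fusion system of a finite group $H$, and it is enough to show that $x \notin
H'$. Interchanging the roles of two commuting conjugates of $z$ in $\K$
produces conjugates of $x$ in $H$ (Lemma~\ref{L:swap}), and these give enough
control over the minimal normal subgroups of $H/\gen{z}$. The group $S$ is
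never determined. For $Fi_{22}$ and $Fi_{23}$ we double an elementary abelian
subgroup, as in \cite{LyndRainbolt}, and transfer from the normalizer of the
double.

\section{Background on fusion systems}\label{S:background}

Our reference for fusion systems is \cite{AKO}, and for components it is
\cite{AschbacherGeneralized}. Morphisms are written in the exponent. For a
finite group $G$, we write $G'$ for the derived subgroup, $G^\infty$ for the
last term of the derived series, and $O(G)$ for the largest normal subgroup of
odd order.

\subsection{Conjugation and models}
Let $\F$ be saturated over the $2$-group $S$. We use the following without
comment. If $y$ is conjugate to a fully centralized involution $x$, then some
morphism $C_S(y) \to C_S(x)$ takes $y$ to $x$. If $P$ is conjugate to a fully
normalized subgroup $P_1$, then some morphism $N_S(P) \to N_S(P_1)$ takes $P$
to $P_1$. A constrained system is realized by a group $G$ with $F^*(G) =
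O_2(G)$, its \emph{model}, which is unique up to an isomorphism fixing the
Sylow subgroup elementwise \cite[III.5.10]{AKO}.

\subsection{Transfer}
The next lemma is the case of \cite[Theorem~TL]{LyndTL} in which only one coset
occurs. Recall that $\foc(\F_S(G)) = S \cap G'$.

\begin{lemma}\label{L:transfer}
Let $x \in S$ be a fully centralized involution, and let $S' \leq S_0 \leq S$
with $x \notin S_0$. If all fully centralized $\F$-conjugates of $x$ lie in
$xS_0$, then $x \notin \foc(\F)$. In particular, this conclusion holds if $S$
is a Sylow subgroup of a finite group $G$, these conjugates lie in $x^G$, and
$x \notin G'$.
\end{lemma}

\subsection{Realizing subsystems}

\begin{theorem}\label{T:realize}
Let $\N$ be a saturated $2$-fusion system.
\begin{enumerate}
\item[(a)] If every component of $\N$ is realized by a finite group, then so is
$\N$.
\item[(b)] If $F^*(\N) = O_2(\N)\K$, with $\K$ simple and tamely realized by a
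simple group $K$, then $\N$ is realized by a finite group $C$ with $F^*(C) =
O_2(C)K$.
\item[(c)] If $\N$ is realized by a finite group $G$ with $O(G) = 1$, then each
component of $\N$ is the fusion system of a component of $G$.
\end{enumerate}
\end{theorem}
\begin{proof}
See \cite[Corollary~B]{BMOR}, \cite[Corollary~2.5]{OliverReductions}, and
\cite[\S 2]{HenkeLynd}, respectively.
\end{proof}

\subsection{Involution centralizers in groups}
An involution $x$ acts \emph{freely} on an elementary abelian $2$-group $Y$ if
$C_Y(x) = [Y,x]$. The following facts are standard; the first is due to Suzuki.

\begin{lemma}\label{L:groups}
Let $x$ be an involution in a finite group $G$, and let $N \norm G$.
\begin{enumerate}
\item[(a)] If $G$ is a $2$-group and $C_G(x)$ is a four group, then $G$ is a
four group, dihedral, or semidihedral.
\item[(b)] $|C_{G/N}(xN)| \leq |C_G(x)|$.
\item[(c)] If $N$ is an elementary abelian $2$-group on which $x$ acts freely,
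then $C_{G/N}(xN) = C_G(x)N/N$.
\end{enumerate}
\end{lemma}

We also use $L$-balance \cite{GorensteinWalter}. If $O(G) = 1$ and $\tilde L$
is a $2$-component of $C_G(x)$, then $G$ has a component $G_1$ for which one of
the following holds:
\begin{itemize}
\item $\tilde L = G_1$ (the \emph{trivial} case);
\item $G_1^x \neq G_1$ and $\tilde L = \{gg^x \mid g \in G_1\}$ (the
\emph{diagonal} case); or
\item $\tilde L < G_1 = G_1^x$ and $x$ acts nontrivially on $G_1$ (the
\emph{proper} case).
\end{itemize}
Conversely, each pair of components interchanged by $x$ gives a component of
$C_G(x)$.

\section{Structure of the components}\label{S:structure}

Let $K$ be one of the twenty groups in Theorem~\ref{T:main}, let $T_1$ be a
Sylow $2$-subgroup of $K$, and let $z$ be an involution in $Z(T_1)$. We divide
the groups into three types as in Table~\ref{Tab:K}. Put $u = z$ in types I and
II, and let $u$ be a $3$-transposition in type III. Set
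\[
L = C_K(u)^\infty = O^2(C_{\Aut(K)}(u)),
\]
and write $L_s = L^k$ when $s = u^k$ with $k \in K$. Facts about individual
simple groups quoted without reference are from \cite{Atlas} and
\cite[Table~5.3]{GLS3}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\[
\begin{array}{c|ll|ll}
\text{type} & K & L & K & L\\ \hline
\text{I} & M_{23} & 2^4.L_3(2) & Th & 2^{1+8}.A_9\\
 & M_{24},\ He & 2^{1+6}.L_3(2) & HN & 2^{1+8}.(A_5 \times A_5)\\
 & J_2,\ J_3 & 2^{1+4}.A_5 & J_4 & 2^{1+12}.3M_{22}\\
 & Suz & 2^{1+6}.U_4(2) & Fi_{24}' & 2^{1+12}.3U_4(3)\\
 & Co_1 & 2^{1+8}.\Omega_8^+(2) & \mathbb{B} & 2^{1+22}.Co_2\\
 & Co_2 & 2^{1+8}.Sp_6(2) & \mathbb{M} & 2^{1+24}.Co_1\\ \hline
\text{II} & McL & 2A_8 & Co_3 & 2Sp_6(2)\\
 & Ly & 2A_{11} & O'N & 4L_3(4)\\ \hline
\text{III} & Fi_{22} & 2U_6(2) & Fi_{23} & 2Fi_{22}
\end{array}
\]
\caption{The twenty groups}\label{Tab:K}
\end{table}

\begin{lemma}\label{L:spor}
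The following hold.
\begin{enumerate}
\item[(a)] $K$ tamely realizes its $2$-fusion system, $|\Out(K)| \leq 2$, and
every automorphism of $K$ centralizing $T_1$ is inner.
\item[(b)] $Z(T_1) \leq T_1'$. Also $Z(T_1) = \gen{z}$ unless $K = Fi_{23}$, in
which case $Z(T_1)$ is a four group and $\Out(K) = 1$.
\item[(c)] If $\Out(K) \neq 1$ and $v \in K$ is an involution not conjugate to
$z$, then no cyclic group of order $4$ is normal in the $2$-fusion system of
$C_K(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from \cite[Theorem~A]{OliverSpor}, and (b) is well known. In
(c), $K$ is $J_2$, $Suz$, $He$, $HN$, $Fi_{24}'$, or $Fi_{22}$, and $C_K(v)$ is
one of
\[
2^2 \times A_5,\quad (2^2 \times L_3(4)).2,\quad 2^2L_3(4).2,\quad 2HS.2,\quad
2Fi_{22}.2,\quad 2U_6(2),
\]
or else $v$ is in the class $2C$ of $Fi_{22}$. For each displayed group, the
largest normal subgroup of the fusion system is elementary abelian. In the last
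case $C_K(v)$ is the model of its fusion system and has order $2^{16}3^3$,
whereas each element of order $4$ in $Fi_{22}$ has a centralizer of order less
than $2^{15}3^3$.
\end{proof}

In type I, set $U = O_2(L)$. If $K = M_{23}$, then $U$ is elementary abelian.
Otherwise $U$ is extraspecial, and we write $|U| = 2^{1+2n}$. Put
\[
\mathcal{S} = \{J_2,\ J_3,\ He,\ Suz,\ HN,\ J_4,\ Fi_{24}'\}.
\]

\begin{lemma}\label{L:typeI}
Let $K$ be of type I, let $K \leq K^* \leq \Aut(K)$, and set $M^* =
C_{K^*}(z)$.
\begin{enumerate}
\item[(a)] $F^*(M^*) = U$, $M^*/U$ is faithful on $U/\gen{z}$, and $C_{M^*}(L)
= \gen{z}$. If $K \notin \mathcal{S}$, then $M^* = L$.
\item[(b)] $L$ is irreducible on $U/\gen{z}$ unless $K$ is $M_{24}$ or $He$. In
those cases $U/\gen{z}$ is the direct sum of the two dual natural modules for
$L_3(2)$. The summands have elementary abelian preimages, and $M^*$
interchanges them if $K^* \neq K$.
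\item[(c)] If a normal subgroup of $M^*$ does not contain $L$, then its image in
$M^*/U$ lies in $Z(L/U)$.
\item[(d)] If $K \in \mathcal{S}$, then $z^K \cap L$ is invariant under
$\Aut(L)$.
\item[(e)] $z^K \cap L \neq \{z\}$. If $K \neq J_2$, then $z^K \cap L
\not\subseteq U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a)--(c) are read off from the structure of $M^*$; for (c), recall that
$C_K(z)/U \cong A_5 \wr C_2$ when $K = HN$.

Let $K \in \mathcal{S}$. The normalizer of $L/U$ in the orthogonal group of
$U/\gen{z}$ is $(L/U).2^2$ for $HN$ and $Fi_{24}'$, and $(L/U).2$ in the other
five cases. This is the group induced by $C_{\Aut(K)}(z)$; compare \cite[\S
2]{OliverSpor}. So any automorphism of $L$ can be adjusted by an element of
$C_{\Aut(K)}(z)$ to centralize $U/\gen{z}$, and then by an element of $U$ to
centralize $U$. Such an automorphism is trivial on $L/C_L(U) = L/\gen{z}$, and
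hence on the perfect group $L$. This proves (d).

For $J_2$, all involutions of $U$ lie in $z^K$. For $M_{23}$ and $J_3$, there is
one class of involutions and $L$ splits over $U$. For $M_{24}$, $He$, $Co_2$,
$Co_1$, $J_4$, and $Fi_{24}'$, take the subgroup $2^6.3S_6$, $2^{10}.M_{22}.2$,
or $2^{11}.M_{24}$ containing $T_1$. Its largest normal $2$-subgroup $V$ is
generated by conjugates of $z$ and has larger rank than $U$. Moreover $V \leq
L$. This is clear in the first four cases, where $L = C_K(z)$. In the last two,
the stabilizer of $z$ in $M_{24}$ is a sextet group $G$, and $V = [V,O^2(G)]$.
So (e) holds for all these groups.

For $Suz$, $Th$, $\mathbb{B}$, $\mathbb{M}$, and $HN$, there is $w \in z^K \cap
U$ with $w \neq z$. Suppose that $z^K \cap L \subseteq U$. Then the conjugates
of $z$ in $U \cap L_w$ lie in $U \cap O_2(L_w)$, so they commute with each
other, as $\gen{z} \cap \gen{w} = 1$. If $K \neq HN$, then $L_w = C_K(w)$, and
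so commuting is an equivalence relation on the noncentral elements of $z^K \cap
U$. Their images span the nondegenerate space $U/\gen{z}$, so distinct images
are never orthogonal. Hence there are at most $2n+1$ images, but $L$ has no
orbit that short. If $K = HN$, then $U/\gen{z}$ is the natural module for
$\Omega_4^+(4)$, and its ${\bf F}_4$-singular vectors lift to conjugates of
$z$. Take $w$ to be such a lift and $g \in C_L(w)$ of order $3$. Then $[U,g]
\leq L_w$ maps onto a hyperbolic plane, so it contains two conjugates of $z$
that do not commute. Either way we have a contradiction.
\end{proof}

\begin{lemma}\label{L:typeIII}
Let $K$ be $Fi_{22}$ or $Fi_{23}$, and let $m = 10$ or $11$, respectively. Let
$V$ be generated by the $3$-transpositions in $T_1$, and take $u \in V$.
\begin{enumerate}
\item[(a)] $V$ is elementary abelian of rank $m$ and self-centralizing in
$\Aut(K)$. The group $\Aut_K(V)$ is $M_{22}$ or $M_{23}$, acting irreducibly. A
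Sylow $2$-subgroup of $\Aut(K)$ containing $T_1$ has no other elementary
abelian subgroup of rank at least $m$.
\item[(b)] The only group strictly between $\Aut_K(V)$ and $GL(V)$ is
$M_{22}.2$ or $M_{24}$, respectively, up to isomorphism.
\item[(c)] Each involution $v \in K$ lies in the derived subgroup of a Sylow
$2$-subgroup of $C_K(v)$.
\item[(d)] $V \leq L$, and the preimage of $V$ in any quasisimple extension of
$L$ by a $2$-group is elementary abelian.
\end{enumerate}
\end{lemma}
\begin{proof}
For the structure of $N_K(V)$, see \cite[25.7]{Aschbacher3T}. The last
assertion of (a) holds because the Mathieu groups and their automorphism groups
have no failure of factorization modules \cite{AschbacherGF2}. As $V$ is
absolutely irreducible and not self-dual, (b) follows from the tables for
$SL_{10}(2)$ and $SL_{11}(2)$ in \cite[Chapter~8]{BHR}. Each involution $v$
lies in $C_K(v)'$, which gives (c) by transfer. The largest extensions in (d)
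are $2^2U_6(2)$ and $2Fi_{22}$. These lie in $Fi_{23}$, where the preimage is
the subgroup $2^{11}$.
\end{proof}

\begin{lemma}\label{L:typeII}
Let $K$ be of type II or III.
\begin{enumerate}
\item[(a)] A $2$-element of $\Aut(K)$ centralizing a Sylow $2$-subgroup of $L$
lies in $L$.
\item[(b)] The $2$-fusion system of $L/Z(L)$ is not that of a simple group of
Lie type in odd characteristic. In type III it is not that of an alternating
group.
\item[(c)] In type II, $z^K \cap L$ is the set of all involutions of $L$,
unless $K = Co_3$, when it consists of those whose centralizer in $L$ has order
divisible by $2^9$. Some element of $K$ interchanges $z$ with another
involution of $T_1 \cap L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Lemma~\ref{L:spor}(a) when $L$ has odd index in $K$. In
$O'N$ and $Fi_{22}$, the group $L$ contains a subgroup $4^3$ or $2^{10}$ that
is self-centralizing in $\Aut(K)$.

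A simple group of Lie type in odd characteristic whose Sylow $2$-subgroups are
neither abelian nor dihedral has an involution centralizer with a subnormal
$SL_2(q)$ \cite[\S 4.10]{GLS3}. In none of the six groups $L/Z(L)$ does the
fusion system of an involution centralizer have a subnormal subsystem of this
kind. Similarly, the fusion system of $A_k$ for $k \geq 10$ has an involution
centralizer with a simple component, and those of $U_6(2)$ and $Fi_{22}$ do
not. This gives (b).

Each of $McL$, $Ly$, and $O'N$ has one class of involutions. In $2Sp_6(2) \leq
Co_3$ there are $630$ noncentral involutions conjugate to $z$, and the others
form a class of size $7560$. The last statement of (c) is visible in the
subgroups $2^4.A_7$, $2^4.A_8$, and $4^3.L_3(2)$.
\end{proof}

We also need the involution centralizers of the simple groups that have a
double cover.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
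\[
\begin{array}{l|l|l|l}
X & \text{inner} & \text{outer} & \text{other nonsolvable centralizers}\\ \hline
Sz(8),\ M_{22} & & & \\
L_3(4) & & A_5,\ L_3(2) & \\
Sp_6(2) & & & 2^5.S_6\\
\Omega_8^+(2) & & Sp_6(2) & 2^6.S_6\\
U_6(2) & & Sp_6(2) & 2^{1+8}.U_4(2)\\
G_2(4) & & U_3(3) & 2^{2+8}.A_5,\ \ 2^6.A_5\\
F_4(2) & & {}^2F_4(2)' & (2^{1+8} \times 2^6).Sp_6(2),\ \ [2^{20}].S_6\\
{}^2E_6(2) & & F_4(2) & 2^{1+20}.U_6(2),\ \ 2^{8+16}.Sp_6(2)\\
M_{12} & A_5 & A_5 & \\
J_2 & A_5 & L_3(2) & 2^{1+4}.A_5\\
HS & A_6 & A_8 & (4 \circ 2^{1+4}).S_5\\
Suz & L_3(4) & J_2,\ M_{12} & 2^{1+6}.U_4(2)\\
Ru & Sz(8) & & 2^{1+4+6}.S_5\\
Co_1 & G_2(4) & & 2^{1+8}.\Omega_8^+(2),\ \ 2^{11}.M_{12}.2\\
Fi_{22} & 2U_6(2) & Sp_6(2),\ \Omega_8^+(2) & (2 \times 2^{1+8}).U_4(2).2\\
\mathbb{B} & 2\,{}^2E_6(2),\ F_4(2) & & 2^{1+22}.Co_2,\ \ 2^{9+16}.\Omega_8^+(2).2
\end{array}
\]
\caption{Components of $C_X(t)$ for inner and outer involutions $t$, and the
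nonsolvable groups $C_X(t)$, $t \in X$, that have no component}\label{Tab:X}
\end{table}

\begin{lemma}\label{L:covers}
Let $X$ be a simple group with Schur multiplier of even order, let $t \in
\Aut(X)$ be an involution, and set $C_t = C_X(t)$.
\begin{enumerate}
\item[(a)] If $X$ is of Lie type in odd characteristic, then $C_t^\infty$ is a
central product of quasisimple groups of Lie type in odd characteristic.
\item[(b)] Otherwise $X$ is alternating or appears in Table~\ref{Tab:X}, and
$\Out(X)'$ has odd order.
\item[(c)] In case (b), suppose that $t \in X$, that $C_t$ is nonsolvable and
has no component, and that $O_2(C_t^\infty)$ is abelian. Then either $C_t$ has
a composition factor $M_{12}$ or $A_k$ with $k \geq 6$ even, or $X = G_2(4)$
and the only noncentral $2$-chief factor of $C_t$ is the natural module for
$SL_2(4)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) see \cite[\S\S 4.2, 4.9]{GLS3}, and for (b) see \cite[\S 6.1]{GLS3}.
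The entries of Table~\ref{Tab:X} are from \cite{AschbacherSeitz} and
\cite[Table~5.3]{GLS3}, and (c) is read off from its last column. In an
alternating group, $t$ is a product of an even number $k$ of transpositions,
and $A_k$ is the only possible nonabelian composition factor of $C_t$ outside a
component.
\end{proof}

\section{Preliminary lemmas}\label{S:prelim}

From now on we assume the hypotheses of Theorem~\ref{T:main}. Set $\C =
C_\F(x)$ and $T = C_S(x)$. Let $K$ be the sporadic group realizing $\K$, and
keep the notation of Section~\ref{S:structure}, with $T_1 \leq T$.

By Lemma~\ref{L:spor}(a) and Theorem~\ref{T:realize}(b), $\C$ is realized by a
finite group $C$ with $F^*(C) = O_2(C) \times K$. As in \cite[\S
2.3]{LyndRainbolt}, we have $O_2(C) = C_C(K) = Q$. Thus $K^* := C/Q$ lies
between $K$ and $\Aut(K)$. Put $R = Q \times T_1$. Then $x \in Q$, and
Lemma~\ref{L:spor}(a) gives
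\[
|T:R| \leq 2 \quad\text{and}\quad C_T(T_1) = Q \times Z(T_1).
\]

\begin{lemma}\label{L:autT}
Let $\gamma \in \Aut(T)$. Then $x^\gamma \in xZ(T_1)$. If $|Q| > 2$, then
$x^\gamma = x$.
\end{lemma}
\begin{proof}
The involution $x^\gamma$ lies in $Z(T) \leq Q \times Z(T_1)$. Suppose that it
lies in $Z(T_1)$. Then $x \in T'$ by Lemma~\ref{L:spor}(b). So $T \neq R$, $K
\neq Fi_{23}$, and $x^\gamma = z$. Now $Z(T_1^\gamma) = \gen{z^\gamma}$ does
not contain $z$, so $z \notin T_1^\gamma$. As every nontrivial normal subgroup
of $T_1$ contains $z$, we get $T_1^\gamma \cap T_1 = 1$. Then $T_1^\gamma \leq
C_T(T_1)$ is abelian, which is absurd.

Thus $x^\gamma \in xZ(T_1)$. It follows that $Q^\gamma \cap T_1 = 1$, and so
$Q^\gamma \leq Q \times Z(T_1)$. If $|Q| > 2$, then $x^\gamma$ is a square in
this group, whence $x^\gamma = x$.
\end{proof}

\section{The $2$-central case}\label{S:2central}

\begin{proposition}\label{P:central}
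If $T = S$, then $x \in Z(\F)$ or $x \notin \foc(\F)$.
\end{proposition}
\begin{proof}
The fully centralized conjugates of $x$ are those in $Z(S)$, and by Burnside's
fusion theorem they are conjugate under $\Aut_\F(S)$. By Lemmas~\ref{L:autT}
and \ref{L:spor}(b), they lie in $xS'$. If $x \notin S'$, then
Lemma~\ref{L:transfer} applies.

So assume that $x \in S'$. Then $S/T_1$ is nonabelian. Hence $|Q| > 2$,
$\Out(K) \neq 1$, and $R = C_S(Q)$ has index $2$ in $S$. By
Lemma~\ref{L:autT}, $x$ is conjugate to neither $z$ nor $xz$. We show that
$x^\F = \{x\}$, which gives $x \in Z(\F)$ by Alperin's fusion theorem.

Suppose that $y \in x^\F \cap R$ with $y \neq x$. We may take $y$ fully
centralized in $\C$, so that $\gen{x,y}$ is fully centralized in $\F$. Choose
$\alpha\colon C_S(y) \to S$ in $\F$ with $y^\alpha = x$, and put $y_1 =
x^\alpha$. Then $y_1 \neq x$ is fully centralized in $\C$, and $\alpha$ maps
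$C_\C(y)$ isomorphically onto $C_\C(y_1)$. As $Q \leq C_S(y)$, the group
$Q^\alpha$ is normal in $C_\C(y_1)$. Its involution $y_1$ is a square, so it
lies in $R$ and centralizes $Q$. Hence $[Q,Q^\alpha] \leq Q \cap Q^\alpha = 1$,
and $Q^\alpha \leq R$ projects injectively into $T_1$. Write $y_1 = v$ or $xv$
with $v \in T_1$. Then $v \notin z^K$, and the projection of $Q^\alpha$ is
normal in the fusion system of $C_K(v)$. This contradicts
Lemma~\ref{L:spor}(c). So $x^\F \cap R = \{x\}$.

Now suppose that $y \in x^\F - R$. Since $y$ acts nontrivially on $Q$, we have
$y^q = yx$ for some $q \in Q$. Since $y$ does not centralize $T_1$, some $t \in
T_1 - C_{T_1}(y)$ normalizes $C_{T_1}(y)\gen{y}$, and then $y^t = yv$ for an
involution $v \in C_{T_1}(y)$. Therefore $y\gen{x,v} \subseteq x^\F$. With
$\alpha$ chosen as before, $x\gen{x,v}^\alpha \subseteq x^\F$. The four group
$\gen{x,v}^\alpha$ meets $R$ nontrivially, which contradicts the previous
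paragraph.
\end{proof}

\section{A second involution centralizer}\label{S:second}

For the rest of the paper we assume that $T < S$, and we fix $a \in N_S(T) -
T$. By Lemma~\ref{L:autT}, $Q = \gen{x}$. So $|T:T_1| \leq 4$, and
\[
T' \leq T_1, \qquad x \notin T'.
\]
In type III we choose $u \in V$ fully centralized in $\C$.

\begin{lemma}\label{L:ZS}
Let $K$ be of type I or II. Then $x^a = xz$, $Z(S) = \gen{z}$, and every fully
centralized $\F$-conjugate of $x$ is conjugate to $x$ in $C_\F(z)$.
\end{lemma}
\begin{proof}
We have $Z(S) \leq Z(T) = \gen{x,z}$, and $x^a = xz$ by Lemma~\ref{L:autT}. So
$Z(S) = \gen{z}$. Let $y$ be a fully centralized conjugate of $x$, and let
$\alpha\colon T \to C_S(y)$ be an isomorphism in $\F$ with $x^\alpha = y$. The
same argument for $y$ gives $Z(S) = \gen{z^\alpha}$. So $\alpha$ fixes $z$.
\end{proof}

\begin{lemma}\label{L:H}
There is a finite group $H$ containing $C_S(u)$, with $O(H) = 1$ and $u \in
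Z(H)$, such that $C_T(u)$ is a Sylow $2$-subgroup of $C_H(x)$, and such that
$C_H(x)$ and $C_C(u)$ have the same fusion system over $C_T(u)$. In types I and
II, $H$ realizes $C_\F(z)$ over $S$.
\end{lemma}
\begin{proof}
Choose $\beta\colon C_S(u) \to S$ in $\F$ with $u^\beta$ fully centralized,
taking $\beta = 1$ in types I and II. Set $\N = C_\F(u^\beta)$. Since
$\gen{x,u}$ is fully centralized, $\beta$ maps $C_\C(u)$ isomorphically onto
$C_\N(x^\beta)$, and $x^\beta$ is fully centralized in $\N$. Identify $C_S(u)$
with its image.

Let $B$ be the Sylow subgroup of the product of the Benson--Solomon components
of $\N$. Then $B$ is strongly closed in $\N$, and $u \notin B$ because this
product has trivial center. In types I and II it follows from $Z(S) = \gen{u}$
that $B = 1$. In type III, $B \cap T \cap L$ is strongly closed in $T \cap L$
with respect to $L$. By \cite{Foote}, its image in $L/\gen{u}$ is trivial or a
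Sylow $2$-subgroup. In the second case $L$ would split over $\gen{u}$ by
Gasch\"utz's theorem. So $B \cap T \cap L = 1$, and $C_B(x)$ centralizes $T
\cap L$. By Lemma~\ref{L:typeII}(a), $|C_B(x)| \leq 2$. Then $B$ has rank at
most $2$ by Lemma~\ref{L:groups}(a). As a Benson--Solomon system has rank $4$,
again $B = 1$.

Thus all components of $\N$ are realizable, and so is $\N$ by
Theorem~\ref{T:realize}(a). In a group realizing $\N$, take the centralizer of
$u$ and factor out its largest normal subgroup of odd order. This gives $H$.
\end{proof}

Fix such a group $H$. By Lemmas~\ref{L:transfer} and \ref{L:ZS}, in types I and
II it suffices to prove that $x \notin H'$. The next lemma brings into $H$ some
fusion from outside $C_K(z)$.

\begin{lemma}\label{L:swap}
Let $K$ be of type I or II, and assume that $a$ leaves $z^K \cap T \cap L$
invariant. If $s \in z^K \cap T_1$ and $z \in L_s$, then $xs \in x^H$.
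\end{lemma}
\begin{proof}
By Sylow's theorem there is $k \in K$ with $s^k = z$ and $t := z^k \in T \cap
L$. By assumption, $t_0 := t^{a^{-1}}$ lies in $z^K$. The ordered pairs
\[
(x,z), \qquad (x,t_0), \qquad (xz,t), \qquad (xs,z)
\]
are successively conjugate by an element of $K$, by $a$, and by $k^{-1}$. So a
morphism of $\F$ fixes $z$ and takes $x$ to $xs$. This morphism lies in
$C_\F(z) = \F_S(H)$.
\end{proof}

In types II and III, Theorem~\ref{T:realize}(c) shows that $C_H(x)$ has a
$2$-component $\tilde L$ with Sylow subgroup $T \cap L$ and with the same
fusion system as $L$. We apply $L$-balance to it.

\begin{lemma}\label{L:pumpup}
Let $K$ be of type II or III, and assume that $xs \in x^H$ for some $s \in (T
\cap L) - Z(L)$. Then $x \notin H'$. In type III, $\tilde L$ is diagonal.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:typeII}(a), the centralizer $T_0$ of $\tilde L$ in $C_T(u)$
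lies in $\gen{x} \times (T \cap L)$. Hence $T_0 \leq \gen{x} \times Z(L)$. Let
$H_1$ be the component of $H$ given by $L$-balance.

In the trivial case, $s \in H_1$ centralizes every component of $H$ but $H_1$,
while $x$ centralizes $H_1$. So $xs$ centralizes fewer components than its
conjugate $x$, which is impossible.

In the diagonal case, $x$ moves no component except $H_1$ and $H_1^x$.
Otherwise $C_H(x)$ would have a component commuting with $\tilde L$. Its Sylow
$2$-subgroup would lie in $T_0$, and so would have order at most $2$ modulo the
center of that component. Thus $x$ acts as a transposition on the set of
components of $H$, and $x \notin H'$.

Consider the proper case, and set $X = H_1/Z(H_1)$. Since $u \in Z(H_1)$,
Lemma~\ref{L:covers} applies. By Lemma~\ref{L:typeII}(b), $X$ is alternating or
appears in Table~\ref{Tab:X}. Suppose that $K$ is of type III. Then $X$ is not
alternating, and the $2$-part of $|L/Z(L)|$ is $2^{15}$ or $2^{17}$. The only
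matching entry in the table is $2U_6(2) < Fi_{22}$. But then $|Z(\tilde L)|$ is
divisible by $4$, whereas $|Z(L)| = 2$. Suppose that $K = O'N$. The $2$-part of
$|L/Z(L)|$ is $2^6$, so $X$ is alternating, $HS$, $Suz$, or $Ru$. In each case
the image of $\tilde L$ in $X$ is simple and $|Z(H_1)|$ is not divisible by
$4$, whereas $|Z(L)| = 4$.

So $K$ is $McL$, $Ly$, or $Co_3$, and $T_0 = \gen{x,z}$. By
Lemma~\ref{L:groups}(a), the product of the components other than $H_1$ has
$2$-rank at most $2$. As $L$ has $2$-rank $4$, it follows that $H_1 \norm H$.
Assume that $x \in H'$. By Lemma~\ref{L:covers}(b), $x = yc$ with $y \in S \cap
H_1$ and $c \in C_S(H_1)$. Then $c \in T_0$. Since $x$ does not centralize
$H_1$, we have $c \in \gen{z}$ and $x \in H_1$.

No component in the column ``inner'' of Table~\ref{Tab:X} has Sylow
$2$-subgroups like those of $A_8$, $A_{11}$, or $Sp_6(2)$. Hence $X$ is
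alternating. A product of two transpositions lifts to elements of order $4$, so
$x$ moves at least eight points. The part of $C_{H_1}(x)$ supported on these
points centralizes $\tilde L$ and has order divisible by $8$. This contradicts
$|T_0| = 4$.
\end{proof}

\begin{proposition}\label{P:II}
If $K$ is of type II, then $x \notin \foc(\F)$.
\end{proposition}
\begin{proof}
The element $a$ induces an automorphism of $C_\F(\gen{x,z})$, whose hyperfocal
subgroup is $T \cap L$. By the description in Lemma~\ref{L:typeII}(c), it
leaves $z^K \cap T \cap L$ invariant. Let $s \in T \cap L$ be an involution,
different from $z$, that is interchanged with $z$ by an element of $K$. Then $z
\in L_s$, so $xs \in x^H$ by Lemma~\ref{L:swap}. Now $x \notin H'$ by
Lemma~\ref{L:pumpup}.
\end{proof}

\section{Components of type I}\label{S:typeI}

In this section $K$ is of type I. Arguing by contradiction, we assume that
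\[
x \in H'.
\]
Set $M = C_C(z)$. Then $M/\gen{x}$ is the group $M^*$ of Lemma~\ref{L:typeI},
and $F^*(M) = \gen{x} \times U$. Set $D = C_H(x)$ and $D^+ = N_H(\gen{x,z}) =
D\gen{a}$. Bars denote images modulo $\gen{z}$, so that $C_{\bar H}(\bar x) =
\bar D^+$.

\begin{lemma}\label{L:D}
There is an isomorphism $D/O(D) \to M$ that is the identity on $T$.
\end{lemma}
\begin{proof}
Let $G = D/O(D)\gen{x,z}$, and let $A \cong \bar U$ be the image of $O_2(M)$ in
$G$. Then $O(G) = 1$, $A$ is a strongly closed abelian subgroup, and $\Aut_G(A)
= M/O_2(M)$. By Goldschmidt's theorem \cite{Goldschmidt}, either $A \norm G$,
or $G$ has a component $G_1$ such that $N_{G_1}(A)$ is solvable and has exactly
one noncentral chief factor on $A$. In the second case $\Aut_{G_1}(A)$ is a
nontrivial solvable subnormal subgroup of $M/O_2(M)$. By
Lemma~\ref{L:typeI}(c), it equals $Z(L/U)$, and $K$ is $J_4$ or $Fi_{24}'$. But
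then it has six noncentral chief factors on $A$.

So $A \norm G$, and $D/O(D)$ is a model for $\F_T(M)$. The lemma follows from
the uniqueness of models.
\end{proof}

Through this isomorphism, $D^+$ acts on $M$ and on $L$.

\begin{lemma}\label{L:outside}
Assume that $K = M_{23}$, that $K \in \mathcal{S}$, or that some element of
$D^+ - D$ centralizes $U$. Then $x^H \not\subseteq \gen{x,z}$. If $K \neq J_2$,
then $xs \in x^H$ for some $s \in T_1 - U$.
\end{lemma}
\begin{proof}
In each case $D^+$ leaves $z^K \cap L$ invariant. For $M_{23}$ this set
contains all involutions of $L$. For $K \in \mathcal{S}$, use
Lemma~\ref{L:typeI}(d). In the remaining case $U$ is extraspecial, and an
automorphism of $L$ centralizing $U$ is trivial. So Lemma~\ref{L:swap} applies.

Let $\Sigma = \{s \in z^K \mid z \in L_s\}$, a normal subset of $C_K(z)$.
Counting in two ways the pairs $(s,t)$ of conjugates of $z$ with $t \in L_s$
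gives $|\Sigma| = |z^K \cap L|$. By Lemma~\ref{L:typeI}(e), $\Sigma \neq
\{z\}$, and if $K \neq J_2$, then $|\Sigma| > |z^K \cap U|$. Each member of
$\Sigma$ is conjugate in $C_K(z)$ to a member of $T_1$, and the lemma follows.
\end{proof}

\begin{lemma}\label{L:small}
If $\gen{z} < N \norm H$, then $N \cap T \nleq \gen{x,z}$.
\end{lemma}
\begin{proof}
Let $N$ be a minimal counterexample, so that $\bar N$ is a minimal normal
subgroup of $\bar H$. Put $P = S \cap N$. As $O(H) = 1$, we have $|P| \geq 4$.

Suppose that $|P| = 4$. Then $N = P$, and $H$ induces a group of order at most
$2$ on $N$. So $x \in H'$ centralizes $N$, and $N = \gen{x,z}$. Thus $H = D^+$
and $D \cong M$. By Lemma~\ref{L:outside}, $K \notin \mathcal{S}$. But then $M
= \gen{x} \times L$ and $H/L$ has order $4$, contrary to $x \in H'$.

So $|P| \geq 8$. By Lemma~\ref{L:groups}(a), $P\gen{x}$ is dihedral or
semidihedral, with center $\gen{z}$. Hence $\bar N$ is a four group or a simple
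group with dihedral Sylow $2$-subgroups, and its involutions are conjugate in
$\bar H$. One of them lifts to an element of order $4$ in $P$, so all of them
do. Therefore $P$ is quaternion, $P\gen{x}$ is semidihedral, and $x$ acts as a
transposition on the three nonidentity elements of $P/\Phi(P)$. The sign of the
action of $N_H(P)$ on these elements is trivial on $N_N(P)$. Since $H =
NN_H(P)$, it extends to a homomorphism on $H$, contrary to $x \in H'$.
\end{proof}

\begin{lemma}\label{L:O2}
$O_2(H) = \gen{z}$.
\end{lemma}
\begin{proof}
Suppose that $N$ is a normal $2$-subgroup of $H$ with $\bar N$ minimal normal
in $\bar H$. Then $N \cap T = C_N(x)$ is normal in $M$, and it is not contained
in $\gen{x,z}$ by Lemma~\ref{L:small}. By Lemma~\ref{L:typeI}(b), there are two
cases.

\smallskip
\emph{Case 1: $U$ is extraspecial and $U \leq N$.} Since $\bar N$ is
irreducible, $N$ is extraspecial. So $N = UN_0$, where $N_0 = C_N(U)$ and
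$C_{N_0}(x) \leq C_T(U) = \gen{x,z}$. If $N_0 = \gen{z}$, then $C_H(N)$
violates Lemma~\ref{L:small}. So $N_0$ is extraspecial, and it has order $8$ by
Lemma~\ref{L:groups}(a).

If $x \notin N_0$, then $C_{N_0}(x) = \gen{z}$, so $x$ acts nontrivially on
$\bar N_0$ and is a transvection on the orthogonal space $\bar N$. Its Dickson
invariant is then nonzero, contrary to $x \in H'$. Thus $x \in N_0 \cong D_8$.
Now $x^H \cap T \subseteq N \cap T \leq \gen{x} \times U$, and the elements of
$N_0 - \gen{x,z}$ lie in $D^+ - D$ and centralize $U$. By
Lemma~\ref{L:outside}, $K = J_2$.

In that case $H$ induces an irreducible subgroup $G$ of $O_6^-(2)$ on $\bar N$.
The stabilizer of $\bar x$ is the image of $D^+ = DN_0$, which is $A_5$ or
$S_5$. There are $27$ nonzero singular vectors, so $|G| \leq 27 \cdot 120$, and
$G$ does not contain $\Omega_6^-(2)$. But each subgroup of $O_6^-(2)$ of order
divisible by $5$ that does not contain $\Omega_6^-(2)$ fixes a nonzero vector
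\cite{Atlas}. This is a contradiction.

\smallskip
\emph{Case 2: $K$ is $M_{23}$, $M_{24}$, or $He$, $K^* = K$, and $N \cap T$ is
$W$ or $\gen{x}W$, where $W \norm L$ is elementary abelian of order $16$.} Here
$\bar W$ is a natural module for $L/U \cong L_3(2)$, and $T_1 \leq L$. If $K =
M_{24}$, then $D^+$ normalizes $W$, so it induces on $\bar U$ the same group as
$L$ does. Some element of $D^+ - D$ then centralizes $\bar U$, and after
multiplication by an element of $U$ it centralizes $U$. So in all three cases
Lemma~\ref{L:outside} gives $s \in T_1 - U$ with $xs \in x^H$.

As $xs$ acts nontrivially on $\bar W$, its conjugate $x$ acts nontrivially on
$\bar N$. Hence $x \notin N$, $C_N(x) = W$, and $\bar W$ has index at most $2$
in $C_{\bar N}(x)$. Suppose that $\bar W \nleq [\bar N,x]$. Then $[\bar N,x]$
has order $2$ and meets $\bar W$ trivially. So $\bar N/\bar W$ has order $4$,
and $x$ acts nontrivially on it, while $s \in D^\infty$ acts trivially. Thus
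$xs$ acts nontrivially on both $\bar W$ and $\bar N/\bar W$, and it cannot be
conjugate to the transvection $x$.

So $\bar W$ has index at most $2$ in $[\bar N,x]$. In particular, the
$D$-module $[\bar N,x]$ is not self-dual. If $N$ were nonabelian, then $\bar N$
would carry a nondegenerate invariant form, and
\[
[\bar N,x] \cong \bar N/C_{\bar N}(x) = \bar N/[\bar N,x]^\perp \cong [\bar
N,x]^*.
\]
Hence $N$ is abelian, and it is elementary abelian since $W \leq \Omega_1(N)$.
Now $[N,x]$ is a normal subgroup of $T_1$ with $[N,x]\gen{z} = W$. It contains
$z$, so $[N,x] = W = C_N(x)$ and $|N| = 2^8$.

Thus $H$ induces an irreducible subgroup of $GL_7(2)$ of even order on $\bar
N$. By \cite[Chapter~8]{BHR}, this is all of $GL_7(2)$. Every involution
centralizer in $GL_7(2)$ has order divisible by $2^{18}$. Applying
Lemma~\ref{L:groups}(b) to $S/C_S(\bar N)$, we find a conjugate $y \in S$ of
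$x$ with $|C_S(y)| \geq 2^{18}$. This is impossible, as $x$ is fully
centralized and $|T| \leq 2^{11}$.
\end{proof}

\begin{lemma}\label{L:quasisimple}
$F^*(H)$ is quasisimple with center $\gen{z}$, and it contains $D^\infty$.
\end{lemma}
\begin{proof}
Let $H_1,\dots,H_r$ be the components of $H$. By Lemma~\ref{L:O2}, $r \geq 1$
and $C_H(E(H)) = \gen{z}$. Each $H_i$ contains $z$, for otherwise its normal
closure would meet $Z(S)$ trivially. By Lemma~\ref{L:D}, $D$ has no component,
so $x$ normalizes each $H_i$. Let $A_i = H_i \cap D^+$ and $B_i = S \cap A_i$.
Then $\bar A_i = C_{\bar H_i}(x)$, and $B_i$ is a Sylow $2$-subgroup of $A_i$
properly containing $\gen{z}$.

We claim that $D^\infty$ normalizes each $H_i$. First, $O(D)$ does so. Indeed,
if $g \in O(D)$ moved $H_i$ and $b \in B_i - \gen{z}$, then $[b,g] \in O(D)$
would have even order. So $M$ acts on the set of components. Suppose that
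$\{H_1,\dots,H_k\}$ is an orbit on which $L$ acts nontrivially. By
Lemma~\ref{L:typeI}(c), the central quotient of $L/U$ is a section of the
symmetric group $S_k$. From Table~\ref{Tab:K} we get $k \geq 5$; also $k \geq
7$ if $L/U \cong L_3(2)$, and $k > n+1$ if $U$ is extraspecial.

The image in $M$ of $D \cap A_1 \cdots A_k$ is a normal subgroup acting
trivially on this orbit, so it does not contain $L$. Put $B = B_1 \cdots B_k$.
By Lemma~\ref{L:typeI}(c) again, $B \cap T$ is a normal subgroup of $M$. It has
index at most $2$ in $B$. If $B_1$ is abelian, then $B \cap T$ is abelian of
order at least $2^k$. But abelian normal subgroups of $M$ have order at most
$2^5$ if $L/U \cong L_3(2)$, and at most $4$ otherwise. If $B_1$ is nonabelian,
then $2^{2k+1} \leq |B| \leq 4|U|$, where $4|U|$ is $2^{2n+3}$ or $2^6$. Both
cases contradict the bounds on $k$, and the claim follows.

By the Schreier property, $D^\infty \leq E(H)$. So $\bar D^\infty$ is the
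direct product of the groups $\bar A_i^\infty$. Now $\bar L$ is not a direct
product of two nontrivial groups: it is perfect with only one nonabelian
composition factor unless $K = HN$, and in that case $\bar U$ is irreducible
and self-centralizing. So we may assume that $D^\infty \leq H_1$. The product
$N$ of the other components then satisfies $N \cap T \leq C_T(L) = \gen{x,z}$.
By Lemma~\ref{L:groups}(a), $N$ has sectional $2$-rank at most $2$, unlike
$H_1$. Hence $H_1$ and $N$ are normal in $H$, and $r = 1$ by
Lemma~\ref{L:small}.
\end{proof}

\begin{proposition}\label{P:I}
If $K$ is of type I, then $x \notin \foc(\F)$.
\end{proposition}
\begin{proof}
Otherwise $x \in H'$, and the lemmas of this section apply. Let $X =
F^*(H)/\gen{z}$. By Lemma~\ref{L:quasisimple}, $C_X(x)^\infty = \bar
D^\infty$. Modulo its largest normal subgroup of odd order, this group is $\bar
L$. So $C_X(x)$ is nonsolvable and has no component, and $O_2(C_X(x)^\infty)$
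is abelian.

By Lemma~\ref{L:covers}(a), $X$ is not of Lie type in odd characteristic. By
part (b) of that lemma, $x$ induces an inner automorphism on $X$, so part (c)
applies. No group $L$ of type I has a composition factor $M_{12}$ or $A_k$ with
$k$ even. Hence $L/U \cong A_5$, and $L$ is transitive on the nonidentity
elements of $\bar U$. This is impossible, since the extraspecial group $U$ has
noncentral elements of orders $2$ and $4$.
\end{proof}

\section{Components of type III}\label{S:typeIII}

Now let $K$ be $Fi_{22}$ or $Fi_{23}$, and let $V$ and $m$ be as in
Lemma~\ref{L:typeIII}. Set $E = \gen{x} \times V$. By part (a) of that lemma,
$C_T(V) = E$, and $E$ is the only elementary abelian subgroup of $T$ of rank at
least $m+1$. Since $T \leq N_S(E)$, we may replace $x$ by a conjugate and
assume that $E$ is fully normalized. Then $E$ is centric. Let $G$ be the model
for $N_\F(E)$, and set $A = \Aut_\F(E) \cong G/E$. The stabilizer $A_x$ is
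$\Aut_C(E)$, which is $M_{22}$, $M_{22}.2$, or $M_{23}$.

\begin{lemma}\label{L:translations}
$A$ normalizes $V$. Either $x \notin \foc(\F)$, or $C_A(V)$ is regular on $xV$.
\end{lemma}
\begin{proof}
Suppose that $v \in T_1$ is conjugate to $x$. We may take $v$ fully centralized
in $\C$. Some morphism $C_T(v) \to T$ takes $v$ to $x$. But $v \in C_T(v)'$ by
Lemma~\ref{L:typeIII}(c), while $x \notin T'$. Hence $x^A \subseteq xV$. As $a$
normalizes $E$ and moves $x$, the products of pairs of elements of $x^A$
generate a nontrivial $A_x$-submodule of $V$, and so they generate $V$. Thus
$A$ normalizes $V$.

The map $g \mapsto [x,g]$ embeds $C_A(V)$ in $V$ as an $A_x$-submodule. So we
may assume that $C_A(V) = 1$. Since $2 < |A:A_x| \leq 2^m$,
Lemma~\ref{L:typeIII}(b) shows that $K = Fi_{23}$ and $A \cong M_{24}$. By
\cite{AschbacherGF2}, $E$ is the only elementary abelian subgroup of $N_S(E)$
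of rank $m+1$, and so $N_S(E) = S$. Each morphism $T \to S$ therefore
normalizes $E$, and the fully centralized conjugates of $x$ lie in $x^G$. As
$M_{24}$ has trivial Schur multiplier, $G/V \cong C_2 \times M_{24}$. So $x
\notin G'$, and Lemma~\ref{L:transfer} applies.
\end{proof}

We may now assume that $C_A(V)$ is regular on $xV$. Then $P := C_G(V)$ is a
normal $2$-subgroup of $G$ of order $2^{2m+1}$.

\begin{lemma}\label{L:double}
$P$ has a unique elementary abelian subgroup $Y$ of index $2$, and $C_Y(x) =
[Y,x] = V$.
\end{lemma}
\begin{proof}
We have $P \leq C_S(u) \leq H$, so $xV \subseteq x^H$. By
Lemma~\ref{L:pumpup}, there is a component $H_1 \neq H_1^x$ of $H$ such that $h
\mapsto hh^x$ maps $H_1$ onto $\tilde L$. The group $\tilde L/Z(\tilde L)$ has
a Schur multiplier of even order. By Lemmas~\ref{L:typeII}(b) and
\ref{L:covers}(b) and the order of its Sylow $2$-subgroups, it is isomorphic to
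$L/Z(L)$. Let $V_1$ be the Sylow $2$-subgroup of the preimage of $V$ in $H_1$.
It is elementary abelian by Lemma~\ref{L:typeIII}(d). So $Y = V_1V_1^x$ is
elementary abelian and $[Y,x] = V$. Since $C_H(x)$ has $2$-rank $m+1$ and $x
\notin Y$, also $C_Y(x) = V$. Thus $|Y| = 2^{2m}$.

As $E$ is a Sylow $2$-subgroup of $C_H(E)$, the group $P$ is a Sylow
$2$-subgroup of $N_H(E) \cap C_H(V)$. This last group contains $Y$, and after
conjugating in it we have $Y \leq P$. Each element of $P - Y = xY$ has
centralizer $V$ in $Y$, which gives uniqueness.
\end{proof}

In particular, $Y \norm G$.

\begin{lemma}\label{L:Ynormal}
$Y \norm S$, $C_S(Y) = Y$, and every fully centralized $\F$-conjugate of $x$ is
conjugate to $x$ in $N_\F(Y)$.
\end{lemma}
\begin{proof}
Let $Y_1 \leq S$ be elementary abelian of rank $2m$ and normalized by $x$. Then
$x \notin Y_1$, and $C_{Y_1}(x)$ has rank at least $m$. So $\gen{x}C_{Y_1}(x) =
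E$, $x$ acts freely on $Y_1$, and $Y_1$ normalizes $E$. By
Lemma~\ref{L:translations}, $C_{Y_1}(x) = [Y_1,x] \leq V$, so equality holds.
Hence $Y_1 \leq P$, and $Y_1 = Y$.

Applying this to the conjugates of $Y$ under $N_S(N_S(Y))$ shows that $N_S(Y) =
S$. Since $C_T(Y) = V$, Lemma~\ref{L:groups}(c) shows that $x$ fixes no
nonidentity element of $C_S(Y)/Y$. So $C_S(Y) = Y$.

Let $y$ be a fully centralized conjugate of $x$, and let $\alpha\colon T \to
C_S(y)$ take $x$ to $y$. As $y$ normalizes $Y$, the rank argument above gives
$E^\alpha = \gen{y}C_Y(y)$ and $Y \leq N_S(E^\alpha)$. Choose $\beta\colon
N_S(E^\alpha) \to N_S(E)$ in $\F$ with $E^{\alpha\beta} = E$. Then $y^\beta \in
x^A = x^P$, so we can arrange that $y^\beta = x$. Now $x$ normalizes $Y^\beta$,
whence $Y^\beta = Y$.
\end{proof}

\begin{proposition}\label{P:III}
If $K$ is of type III, then $x \notin \foc(\F)$.
\end{proposition}
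\begin{proof}
By Lemma~\ref{L:Ynormal}, $N_\F(Y)$ has a model $N$ with Sylow subgroup $S$,
and by Lemma~\ref{L:transfer} it suffices to show that $x \notin N'$.

The group $C_N(x)$ normalizes $C_Y(x) = V$. It induces all of $A_x$ on $E$
because $Y \norm G$. An element of odd order in the kernel of this action
centralizes $Y$ by Thompson's $A \times B$ lemma, and so is trivial. Hence the
kernel is $E$. By Lemma~\ref{L:groups}(c), $C_{N/Y}(xY) \cong C_N(x)/V$ is a
central extension of $A_x$ by $\gen{xY}$. Since $x \notin T'V$, it has a
component $L_0 \cong M_{22}$ or $M_{23}$, whose centralizer in it is
$\gen{xY}$.

Let $N^* = (N/Y)/O(N/Y)$, and apply $L$-balance to the image $L_0^*$ of $L_0$.
The proper case does not occur, because neither Mathieu group is a component in
the centralizer of an involutory automorphism of a simple group
\cite[Chapters~4, 5]{GLS3}. In the diagonal case, $L_0^*$ is the only component
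of $C_{N^*}(x^*)$, so $x^*$ acts as a transposition on the components of $N^*$.
In the trivial case, $\gen{x^*}$ is a Sylow $2$-subgroup of $C_{N^*}(L_0^*)$.
Then $L_0^* \norm N^*$, $C_{N^*}(L_0^*) = \gen{x^*}$, and $N^*/L_0^*$ has order
at most $4$. In either case $x \notin N'$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}

\begin{proof}[Proof of Theorem~\ref{T:main}]
If $T = S$, then Proposition~\ref{P:central} gives $x \in Z(\F)$ or $x \notin
\foc(\F)$. If $T < S$, then $x \notin \foc(\F)$ by Propositions~\ref{P:II},
\ref{P:I}, and \ref{P:III}.

When $x \in Z(\F)$, we have $\F = \C$, so $\K$ is a component of $\F$ and a
proper normal subsystem. When $x \notin \foc(\F)$, the normal subsystem
$O^2(\F)$ is proper, and it is nontrivial because its Sylow subgroup contains
$T_1$. In both cases $\F$ is not simple.
\end{proof}

\end{document}
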